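\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\tth{^{\operatorname{th}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Spectra of Sparse Circulants]{Spectra of Sparse Circulants:
a Short Proof of the Wiedemann--Zieve Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$-by-$n$ circulant matrices of zeros and ones with at most three
ones per row. Wiedemann and Zieve showed that the eigenvalues of $AA^T$
determine such a matrix $A$ up to an invertible affine map of $\Z/n\Z$.
Their proof analyzes vanishing sums of twelve roots of unity and includes a
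computer verification. We give a short proof of the full theorem, using only
Galois conjugation, a quadratic equation and an averaging argument. It needs
neither the theory of vanishing sums nor a computer.
\end{abstract}


\maketitle

\section{Introduction}

A \emph{$(0,1)$ circulant} is a matrix $A$ of zeros and ones, with rows and
columns indexed by $\Z/n\Z$, whose $(i,j)$ entry is $1$ exactly when $j-i$
belongs to a fixed set $S_A\subseteq\Z/n\Z$. The size of $S_A$ is called the
\emph{weight} of $A$. These matrices describe the bipartite graphs with a
cyclic group of automorphisms acting regularly on each part. Relabeling the
vertices permutes the rows and the columns independently, and the bipartite
\'Ad\'am problem asks when two circulants related in this way must have sets
related by an affine map.

Wiedemann and Zieve \cite[Theorem~1.1]{WZ} solved this problem for weight at
most $3$, in the following strong form.

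\begin{theorem}
\label{main}
If $A$ and $B$ are $n$-by-$n$ $(0,1)$ circulants whose weights do not
exceed $3$, then each of these conditions implies the other three:
\begin{enumerate}
\item $S_A=uS_B+v$ for some $u\in(\Z/n\Z)^\times$ and $v\in\Z/n\Z$.
\item $A=PBQ$ for some permutation matrices $P$ and $Q$.
\item $AA^T=PBB^TP^{-1}$ for some permutation matrix $P$.
\item $AA^T$ is similar to $BB^T$ over the complex numbers.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication $(4)\Rightarrow(1)$ in
weight $3$. In \cite{WZ}, an equality between two eigenvalues is written as
a vanishing sum of twelve roots of unity. A refinement of a theorem of Mann
\cite{Mann} restricts the minimal vanishing subsums, and the ways in which
these can fit together are examined case by case. The divisors of $840$,
$132$ and $90$ are left to a {\sc Magma} program.

Koike, Kov\'acs and Pisanski \cite{KKP} used Theorem~\ref{main} to count
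cyclic configurations with three points on each line. Koike and Kov\'acs
\cite{KK} extended $(2)\Rightarrow(1)$ to a class of nilpotent groups, by
means of permutation groups and further computer calculations. Their method
does not address condition (4), and we know of no proof of
$(4)\Rightarrow(1)$ other than the original one.

In this paper we give a proof which never decomposes a vanishing sum.
Instead we apply a field automorphism to an equality of eigenvalues, and
solve the resulting pair of equations. If $\zeta$ is a primitive $n\tth$ root
of unity, the automorphism sends $\zeta$ to $\zeta^2$, $-\zeta$ or
$-\zeta^2$, according as $n$ is odd, divisible by $4$, or twice an odd number.
This choice of automorphisms is borrowed from Bradford and Davenport
\cite{BD} and Beukers and Smyth \cite{BS}, who used it to find the solutions
of polynomial equations in roots of unity. When $n$ is twice an odd number we
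also count multiplicities and take means over Galois conjugates. Such means
have been a standard tool for sums of roots of unity since the work of
Cassels \cite{Cassels}. The only number theory we assume is that
$\Q(\zeta)/\Q$ has Galois group $(\Z/n\Z)^\times$, and that the primitive
$d\tth$ roots of unity sum to $\mu(d)$, where $\mu$ is the M\"obius function.

Section~\ref{sec eigen} contains the easy implications and the case of weight
at most $2$. In Section~\ref{sec triples} we determine what can be learned
from one eigenvalue in weight $3$, and in Section~\ref{sec proof} we finish
the proof. Section~\ref{sec ack} records which steps are shared with
\cite{WZ} and raises a question about larger weights.


\section{Eigenvalues and the case $k\le 2$}
\label{sec eigen}

If $S_A=uS_B+v$ with $u$ a unit, then $A_{ui,\,uj+v}=B_{i,j}$ for all $i,j$.
Thus (1) implies (2). Permutation matrices are orthogonal, so (2) implies
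(3), and plainly (3) implies (4).

It remains to prove $(4)\Rightarrow(1)$. The trace of $AA^T$ is $n$ times the
weight of $A$, so (4) forces $A$ and $B$ to have the same weight $k$. There
is nothing to prove if $k\le 1$, so let $k\in\{2,3\}$. Fix a primitive
$n\tth$ root of unity $\zeta$. The vectors $(\zeta^{jr})_j$, for
$r\in\Z/n\Z$, form a basis of common eigenvectors of $A$ and $A^T$, and the
corresponding eigenvalues of $AA^T$ are
\begin{equation}
\label{eigen}
\Bigl|\sum_{a\in S_A}\zeta^{ar}\Bigr|^2\qquad(r\in\Z/n\Z).
\end{equation}
Condition (4) says that $A$ and $B$ give the same multiset \eqref{eigen}.

\begin{proposition}
\label{reduce}
It suffices to prove $(4)\Rightarrow(1)$ when each of $S_A$ and $S_B$
contains $0$ and generates $\Z/n\Z$.
\end{proposition}

\begin{proof}
Translate both sets so that they contain $0$, and let $N$ be the order of the
subgroup generated by $S_A$. The number \eqref{eigen} equals $k^2$ exactly
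when every $\zeta^{ar}$ is $1$, that is, when $N\mid r$. So $k^2$ has
multiplicity $n/N$, and therefore $S_B$ also generates the subgroup of order
$N$. Identify this subgroup with $\Z/N\Z$. Viewing the two sets in $\Z/N\Z$
divides all multiplicities in \eqref{eigen} by $n/N$, so it preserves (4).
Since each unit modulo $N$ lifts to a unit modulo $n$, condition (1) in
$\Z/N\Z$ implies condition (1) in $\Z/n\Z$.
\end{proof}

This settles the case $k=2$, since the two sets are then $\{0,a\}$ and
$\{0,b\}$ with $a$ and $b$ units.


\section{Triples of roots of unity}
\label{sec triples}

We will encode a three-element set by its three cyclic differences, written
multiplicatively.

\begin{definition}
A \emph{triple} is a sequence $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ of roots
of unity with $\alpha_1\alpha_2\alpha_3=1$. Powers of $\alpha$ are taken
entrywise, and the \emph{order} of $\alpha$ is the least $n>0$ with
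$\alpha^n=(1,1,1)$. Two triples $\alpha,\beta$ are \emph{congruent} if
$\alpha$ is a permutation of $\beta$ or of $\beta^{-1}$. Two triples
$\alpha,\beta$ of order $n$ are \emph{equivalent} if $\alpha$ is congruent to
$\beta^u$ for some $u$ coprime to $n$.
\end{definition}

Both relations are equivalence relations. Congruent triples have the same
order, so in the last definition the coprimality of $u$ and $n$ is automatic.

Put $s_i(\alpha)=\alpha_i+\alpha_i^{-1}$ and
\[
F(\alpha)=(1+\alpha_1)(1+\alpha_2)(1+\alpha_3)
=2+s_1(\alpha)+s_2(\alpha)+s_3(\alpha).
\]
For $u$ coprime to $n$, let $\sigma_u$ be the automorphism of $\Q(\zeta)$
sending $\zeta$ to $\zeta^u$. If the order of $\alpha$ divides $n$, then the
conjugates of $F(\alpha)$ over $\Q$ are the numbers
$\sigma_u(F(\alpha))=F(\alpha^u)$.

\begin{lemma}
\label{rigid}
Let $\alpha$ and $\beta$ be triples with $F(\alpha)=F(\beta)$. They are
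congruent if either
\begin{enumerate}
\item[(a)] $F(\alpha)\ne 0$ and $s_i(\alpha)=s_j(\beta)$ for some $i,j$; or
\item[(b)] both have odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
The three numbers $2+s_i(\alpha)=(1+\alpha_i)^2/\alpha_i$ have sum
$F(\alpha)+4$ and product $F(\alpha)^2$. So the multisets
$\{2+s_i(\alpha)\}$ and $\{2+s_i(\beta)\}$ have the same sum and product.
We claim that they are equal. In case (a) they share a nonzero element, and
the remaining pairs have the same sum and product. In case (b), take $n$ to
be an odd common multiple of the orders. Since
$\sigma_2(F(\alpha))=\sum_i s_i(\alpha)^2-4$, the multisets also have the
same sum of squares, and hence the same elementary symmetric functions. This
proves the claim.

After permuting $\beta$ we thus have $\beta_i=\alpha_i^{\pm1}$ for each $i$.
After inverting $\beta$ if necessary, two of these exponents are $+1$. The
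remaining entries then agree as well, because both triples have product $1$.
\end{proof}

Now suppose that $\alpha$ has even order $n=2m$. The entries of $\alpha^m$
are $\pm1$, are not all $1$, and have product $1$. We will always number the
entries of such a triple so that
\begin{equation}
\label{normal}
\alpha^m=(-1,-1,1).
\end{equation}
Odd powers of $\alpha$ inherit this property. Any triple satisfying
\eqref{normal} has $\alpha^{m+1}=(-\alpha_1,-\alpha_2,\alpha_3)$, and
therefore
\begin{equation}
\label{twist}
F(\alpha)+F(\alpha^{m+1})=2\bigl(2+s_3(\alpha)\bigr).
\end{equation}

\begin{lemma}
\label{oddpower}
Let $\alpha$ and $\beta$ be triples of even order $n=2m$. If
$F(\alpha)=F(\beta^r)\ne 0$ for some odd $r$, then $\alpha$ and $\beta$ are
equivalent.
\end{lemma}

\begin{proof}
Write $f=F(\alpha)$, $s=s_3(\alpha)$ and $t=s_3(\beta^r)$. If $s=t$ then we
are done by Lemma~\ref{rigid}(a). This always happens when $m$ is even, since
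then $m+1$ is coprime to $n$ and \eqref{twist} gives
\[
2(2+s)=f+\sigma_{m+1}(f)=2(2+t).
\]

So suppose that $m$ is odd and $s\ne t$. Now $m+2$ is coprime to $n$, and we
put $\sigma=\sigma_{m+2}$. Since
$\alpha^{m+2}=(-\alpha_1^2,-\alpha_2^2,\alpha_3^2)$, we have
$\sigma(s)=s^2-2$ and
\[
\sigma(f)=(1-\alpha_1^2)(1-\alpha_2^2)(1+\alpha_3^2)
=f\cdot F(\alpha^{m+1})\cdot\frac{s}{s+2},
\]
where $s+2\ne0$ because $f\ne 0$. The same formulas hold with $\beta^r$ and
$t$ in place of $\alpha$ and $s$. By \eqref{twist}, both $s+2$ and $t+2$ are
therefore roots of the quadratic equation
\begin{equation}
\label{quad}
(2X-f)(X-2)=\frac{\sigma(f)}{f}\,X.
\end{equation}
These roots are distinct, so their product is $(s+2)(t+2)=f$. Applying
$\sigma$ gives $\sigma(f)=s^2t^2$, while substituting $X=s+2$ in \eqref{quad}
gives $\sigma(f)/f=-st$. As $\sigma(f)\ne0$, it follows that $f=-st$.
Comparing the two expressions for $f$, we find
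\[
(s+1)(t+1)=-1.
\]
Applying $\sigma$ again gives $(s^2-1)(t^2-1)=-1$, so $(s-1)(t-1)=1$. Hence
$s+t=st=-1$. Thus $f=1$ and $s^2+s-1=0$, so that $\sigma(f)=f$ and
$\sigma(s)=-1-s=t$. By Lemma~\ref{rigid}(a), $\alpha^{m+2}$ is congruent to
$\beta^r$.
\end{proof}


\section{Proof of the main theorem}
\label{sec proof}

In the language of triples, what we need is the following statement.

\begin{theorem}
\label{triples}
Let $\alpha$ and $\beta$ be triples of order $n$ with no entry equal to $1$.
If the multisets $\{F(\alpha^r):r\in\Z/n\Z\}$ and $\{F(\beta^r):r\in\Z/n\Z\}$
are equal, then $\alpha$ and $\beta$ are equivalent.
\end{theorem}

We begin by deducing Theorem~\ref{main} from it.

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{sec eigen} we need only prove $(4)\Rightarrow(1)$ for
three-element sets which contain $0$ and generate $\Z/n\Z$. To
$S_A=\{a_1,a_2,a_3\}$ attach the triple
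\[
\alpha=(\zeta^{a_2-a_3},\,\zeta^{a_3-a_1},\,\zeta^{a_1-a_2}),
\]
and attach $\beta$ to $S_B$ in the same way. These triples have order $n$ and
no entry equal to $1$. The eigenvalue \eqref{eigen} is $1+F(\alpha^r)$, so by
Theorem~\ref{triples} there is a unit $u$ such that $\alpha$ is congruent to
$\beta^u$, the triple attached to $uS_B$. Negating a set inverts its triple,
while negating it and interchanging two of its elements transposes two
entries of the triple. So some ordering of $uS_B$ or of $-uS_B$ has triple
exactly $\alpha$, and that set is a translate of $S_A$.
\end{proof}

The next lemma disposes of the triples on which $F$ vanishes.

\begin{lemma}
\label{minusone}
Theorem~\ref{triples} holds if $\alpha$ or $\beta$ has an entry equal to $-1$.
\end{lemma}

\begin{proof}
Let $c(z)$ be the multiplicity of $z$ among the six numbers
$\alpha_i^{\pm1}$. Then $F(\alpha^r)-2=\sum_z c(z)z^r$ and $c(z)=c(z^{-1})$,
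so
\[
\frac1n\sum_{r\in\Z/n\Z}\bigl(F(\alpha^r)-2\bigr)^2=\sum_z c(z)^2.
\]
No entry of $\alpha$ is $1$, so at most one is $-1$. The right side is $8$ or
$12$ if there is such an entry, and is $6$, $10$ or $18$ otherwise. The left
side is the same for $\alpha$ and $\beta$, so both have an entry $-1$.

Up to permutation, then, $\alpha=(z,-z^{-1},-1)$. One of $z$ and $-z^{-1}$
has even order, and we may suppose it is $z$. Then all entries are powers of
$z$, so $z$ has order $n$. Likewise $\beta=(w,-w^{-1},-1)$ with $w$ of order
$n$. Write $z=w^u$ with $u$ coprime to $n$. As $u$ is odd, $\alpha=\beta^u$.
\end{proof}

For $x\in\Q(\zeta)$, let $M(x)$ be the mean of the numbers $\sigma_u(x)$ over
$u\in(\Z/n\Z)^\times$. The map $M\colon\Q(\zeta)\to\Q$ is $\Q$-linear and
takes equal values at conjugate numbers. If $z$ is a root of unity of order
$d$, then $M(z)=\mu(d)/\varphi(d)$. For odd $d>1$ this is positive only if
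$d$ has at least two prime factors, in which case $\varphi(d)\ge8$. Hence
\begin{equation}
\label{eighth}
M(z)\le\tfrac18\quad\text{if $z\ne1$ has odd order.}
\end{equation}
Moreover, the only odd orders for which $M(z)\le-\frac14$ are $3$ and $5$,
where $M(z)$ is $-\frac12$ and $-\frac14$ respectively.

\begin{proof}[Proof of Theorem~\ref{triples}]
By hypothesis $F(\alpha)=F(\beta^r)$ for some $r$. If $n$ is odd, then
Lemma~\ref{rigid}(b) completes the proof.

Let $n=2m$, and suppose that $\alpha$ and $\beta$ are not equivalent. By
Lemma~\ref{minusone} neither has an entry $-1$, so $F(\alpha)$ and $F(\beta)$
are nonzero. Lemma~\ref{oddpower}, applied to $\alpha^u$ and $\beta$ for each
unit $u$, shows that
\begin{equation}
\label{even}
\text{if $F(\beta^r)$ is conjugate to $F(\alpha)$, then $r$ is even.}
\end{equation}
The same holds with $\alpha$ and $\beta$ interchanged.

\smallskip
\emph{Suppose first that $m$ is even.} The automorphism $\sigma_{m+1}$ fixes
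the entries of every even power of $\beta$, so by \eqref{even} it fixes
$F(\alpha)$. This says that $s_1(\alpha)+s_2(\alpha)=0$, so
$\alpha_2=-\alpha_1^{\pm1}$. Since $\alpha_3\ne-1$, we get
$\alpha=(z,-z,-z^{-2})$ with $z=\alpha_1$. Here $z^m=-1$, so all entries are
powers of $z$, and $z$ has order $n$. By symmetry $\beta=(w,-w,-w^{-2})$ with
$w$ of order $n$. Writing $z=w^u$ with $u$ coprime to $n$, we obtain
$\alpha=\beta^u$, a contradiction.

\smallskip
\emph{Now suppose that $m$ is odd.} We claim that $F(\alpha)$ is conjugate to
$F(\beta^{m+1})$. Let $R$ be the set of $r\in\Z/n\Z$ for which $F(\beta^r)$
is conjugate to $F(\alpha)$. Since $F(\alpha^u)$ is conjugate to $F(\alpha)$
for each unit $u$, the equality of multisets gives
$\#R\ge\varphi(n)=\varphi(m)$. By \eqref{even}, the order of $\beta^r$
divides $m$ for each $r\in R$. If $r,r'\in R$, then
$F(\beta^{r'})=F(\beta^{ru})$ for some unit $u$, so by Lemma~\ref{rigid}(b)
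all these orders equal a single divisor $d$ of $m$. Exactly $\varphi(d)$
powers of $\beta$ have order $d$, so $\varphi(d)\ge\varphi(m)$. As $m$ is
odd, this forces $d=m$. Thus for $r\in R$ the triples $\beta^r$ and
$\beta^{m+1}$ generate the same cyclic group, so their values under $F$ are
conjugate. This proves the claim. By symmetry, $F(\beta)$ is conjugate to
$F(\alpha^{m+1})$.

Write
\[
s=s_3(\alpha),\quad x=s_1(\alpha)+s_2(\alpha),\qquad
t=s_3(\beta),\quad y=s_1(\beta)+s_2(\beta).
\]
We have shown that $s+x$ is conjugate to $t-y$, and that $s-x$ is conjugate
to $t+y$. Adding the means of these numbers, and subtracting the means of
their squares, we get
\[
M(s)=M(t)\qquad\text{and}\qquad M(sx)=-M(ty).
\]
After interchanging $\alpha$ and $\beta$ if necessary, we may assume
$M(sx)\ge0$.

Choose a unit $u$ such that $\gamma=\beta^{(m+1)u}$ satisfies
$F(\gamma)=F(\alpha)$, so that $s+x=\sum_i(\gamma_i+\gamma_i^{-1})$. Put
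$z=\alpha_3$, so that $s=z+z^{-1}$. The numbers $z$ and $\gamma_i$ have odd
order, and in particular $M(z^2)=M(z)$. The inequality
$M(s^2)\le M(s(s+x))$, divided by $2$, therefore reads
\begin{equation}
\label{final}
1+M(z)\le\sum_{i=1}^3\bigl(M(z\gamma_i)+M(z\gamma_i^{-1})\bigr).
\end{equation}
None of the six numbers $z\gamma_i^{\pm1}$ is $1$. Indeed, otherwise
Lemma~\ref{rigid}(a) would make $\alpha$ congruent to $\gamma$, whereas their
orders are $2m$ and $m$. By \eqref{eighth}, the right side of \eqref{final}
is at most $\frac68$. Hence $M(z)\le-\frac14$, and $z$ has order
$p\in\{3,5\}$. From $M(s)=M(t)$ we get $M(z)=M(\gamma_3)$, so $\gamma_3$ has
order $p$ too. Then $z\gamma_3$ and $z\gamma_3^{-1}$ have order $p$, and
their means are negative. So the right side of \eqref{final} is less than
$\frac48$, while the left side is at least $\frac12$. This contradiction
proves the theorem.
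\end{proof}

\begin{remark}
The last case must allow for real coincidences between triples of orders $2m$
and $m$. If $\omega$ and $\eta$ have orders $3$ and $7$, then
$(-\eta\omega,-\eta\omega^2,\eta^{-2})$ and
$(\eta^3\omega,\eta^{-3}\omega,\omega)$ have orders $42$ and $21$, yet $F$
takes the value $1-\eta^3-\eta^{-3}$ on both. This is one of the sporadic
solutions listed in \cite[Proposition~6.4]{WZ}. Counting multiplicities lets
us choose the sign of $M(sx)$, and this is why we never have to find those
solutions.
\end{remark}


\section{Acknowledgements and future directions}
\label{sec ack}

Several preliminary steps follow \cite{WZ}. These are the easy implications,
the use of the multiplicity of $k^2$ in Proposition~\ref{reduce}, the passage
to three roots of unity with product $1$, and the second paragraph of the
proof of Lemma~\ref{minusone}. Theorem~\ref{triples} is the part of
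\cite[Theorem~6.1]{WZ} which is needed for circulants, and our contribution
is its proof.

Theorem~\ref{main} is false in weight $4$, with counterexamples for $n=8$ and
$n=12$. However, it remains true in weight $k\in\{4,5\}$ if all prime factors
of $n$ exceed $2k(k-1)$; see \cite[Section~7]{WZ}. The automorphism
$\sigma_2$ is available for every odd $n$, whatever the weight. It would be
interesting to know whether the equations obtained by iterating it can be
used to lower this bound.


\begin{thebibliography}{9}

\bibitem{BS}
F.~Beukers and C.~J. Smyth,
\emph{Cyclotomic points on curves},
in: Number Theory for the Millennium I, A K Peters, 2002, 67--85.

\bibitem{BD}
R.~J. Bradford and J.~H. Davenport,
\emph{Effective tests for cyclotomic polynomials},
in: Symbolic and Algebraic Computation (ISSAC 1988),
Lecture Notes in Comput. Sci. \textbf{358}, Springer, 1989, 244--251.

\bibitem{Cassels}
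J.~W.~S. Cassels,
\emph{On a conjecture of R.~M. Robinson about sums of roots of unity},
J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem{KK}
H.~Koike and I.~Kov\'acs,
\emph{A classification of nilpotent $3$-BCI groups},
arXiv:1308.6812.

\bibitem{KKP}
H.~Koike, I.~Kov\'acs and T.~Pisanski,
\emph{The number of cyclic configurations of type $(v_3)$ and the isomorphism
problem},
arXiv:1301.2445.

\bibitem{Mann}
H.~B. Mann,
\emph{On linear relations between roots of unity},
Mathematika \textbf{12} (1965), 107--117.

\bibitem{WZ}
D.~Wiedemann and M.~E. Zieve,
\emph{Equivalence of sparse circulants: the bipartite \'Ad\'am problem},
arXiv:0706.1567.

\end{thebibliography}

\end{document}
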